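\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
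\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\shc}{\underline{\C}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Lusztig sheaves and semismall maps]{Lusztig sheaves, hypersurfaces, and semismall maps to the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt \baselineskip=14pt

\begin{abstract}
Graham, Precup and Russell proved that the constant sheaf on the extended Springer resolution pushes forward to the sum of the Lusztig sheaves of the minimal cuspidal data. Our first main result removes the restriction to minimal data. In every Lie type we construct an irreducible rationally smooth variety whose constant sheaf pushes forward to a direct sum of shifted Lusztig sheaves, with every cuspidal datum occurring. Our second main result shows that the shifts are necessary: without them, the only irreducible equivariant examples are, up to homeomorphism, the quotients of the extended Springer resolution by central subgroups. We deduce this from a classification of all equivariant semismall maps to the nilpotent cone.
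\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Fix a simply connected semisimple group $G$ over $\C$, with center $Z$, Lie algebra $\fg$ and nilpotent cone $\cn$. This paper asks which parts of the generalized Springer correspondence can be obtained from the constant sheaf on one irreducible $G$-variety over $\cn$. We prove two main results. The first says that the whole correspondence can be obtained, provided cohomological shifts are allowed. The second says that if shifts are not allowed, then one cannot do better than the extended Springer resolution
\[
\psi:\tilde{\cm}\to\tilde{\cn}\to\cn .
\]

We begin with what is known. Borho and MacPherson \cite{BM} derived the Springer correspondence by decomposing the pushforward of the constant sheaf under the Springer resolution $\mu:\tilde{\cn}\to\cn$. To reach the remaining simple equivariant perverse sheaves on $\cn$, Lusztig \cite{Lu84} attached a perverse sheaf $\A_{\vc}$ to each cuspidal datum $\vc=(L,\co_L,\cl)$. The Springer sheaf belongs to $\vc_0=(T,\{0\},\shc)$, where $T$ is a maximal torus. A cuspidal datum is \emph{minimal} if $\co_L$ is regular, and there is one minimal datum $\vc_\chi$ for each character $\chi$ of $Z$. The variety $\tilde{\cm}$ was introduced by Graham \cite{Gr}, and Graham, Precup and Russell proved that
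\begin{equation}\label{e.GPR}
\psi_*\shc_{\tilde{\cm}}[\dim\cn]\cong\bigoplus_{\chi\in\hat{Z}}\A_{\vc_\chi},
\end{equation}
first in type $A$ \cite{GPR23} and then in all types \cite[Theorem 1.1]{GPR26}. In type $A$ every cuspidal datum is minimal. For most other simple groups, including all exceptional ones, some Lusztig sheaves are missing from \eqref{e.GPR}.

Our first theorem supplies the missing sheaves. Field automorphisms of $\C$ act on local systems and permute the cuspidal data; we call this Galois conjugation. If $V$ is a finite-dimensional graded vector space, then $\A_\vc\otimes V$ denotes the corresponding direct sum of shifts of $\A_\vc$.

\begin{Thm}\label{t.main1}
There is an irreducible, normal, rationally smooth $G$-variety $X$, with a projective equivariant map $f:X\to\cn$ factoring through the Springer resolution, such that
\begin{equation}\label{e.main}
f_*\shc_X\cong\bigoplus_{\vc}\A_\vc\otimes V_\vc
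\end{equation}
with $V_\vc\neq0$ for every cuspidal datum $\vc$. More generally, a nonempty set $\Sigma$ of cuspidal data equals $\{\vc\mid V_\vc\neq0\}$ for some $X$ and $f$ of this kind if and only if $\Sigma$ contains $\vc_0$ and is stable under Galois conjugation.
\end{Thm}

Thus every simple equivariant perverse sheaf on $\cn$ occurs in $f_*\shc_X$. Moreover, in each degree the simple summands assemble into whole Lusztig sheaves, so their multiplicities within a series are in the proportions given by the generalized Springer correspondence.

One would like to remove the shifts from \eqref{e.main}, as in type $A$. Our second theorem shows that this is impossible as soon as a non-minimal datum occurs. It is a converse to \eqref{e.GPR}, and it makes no assumption on the singularities of $X$.

\begin{Thm}\label{t.main2}
Let $X$ be an irreducible $G$-variety and $f:X\to\cn$ a proper equivariant map such that $f_*\shc_X$ is a direct sum of shifts of Lusztig sheaves. Assume that all the shifts are equal, or more generally that $\dim X\le\dim\cn$. Then for some subgroup $K\subseteq Z$, the normalization of $X$ is isomorphic over $\cn$ to $\tilde{\cm}/K$, the normalization map is a homeomorphism, and
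\[
f_*\shc_X[\dim\cn]\cong\bigoplus_{\chi|_K=1}\A_{\vc_\chi}.
\]
\end{Thm}

In particular, for simple $G$, the sum of all Lusztig sheaves can be obtained without shifts from an irreducible $G$-variety exactly in types $A_n$, $B_2$, $B_3$, $D_4$ and $D_6$ (Corollary~\ref{c.types}). The bound on $\dim X$ is sharp: for $G_2$, Theorem~\ref{t.main1} holds with $\dim X=\dim\cn+1$ (Example~\ref{ex.G2}). We do not determine the least possible dimension in general, nor whether $X$ can be chosen smooth.

Theorem~\ref{t.main2} rests on a classification which applies over every orbit closure. A proper equivariant map $f:X\to\cn$ is \emph{semismall} if $2\dim f^{-1}(x)+\dim G\cdot x\le\dim X$ for all $x\in f(X)$.

\begin{Thm}\label{t.semismall}
Let $X$ be a normal irreducible $G$-variety. A proper equivariant map $f:X\to\cn$ is semismall if and only if it factors as
\[
X\to G\times^P(\overline{\co}_L+\fu_P)\to\cn,
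\]
where $P=LU_P$ is a parabolic subgroup, $\co_L$ is a nilpotent $L$-orbit, and the first map is finite, surjective and equivariant.
\end{Thm}

Results of this shape are known for crepant maps. Fu \cite{Fu03} proved that symplectic resolutions of nilpotent orbit closures are cotangent bundles of partial flag varieties. Terminalizations of orbit closures and their covers are described in \cite{Na09,Fu10,Na19,Mat}, and crepant partial resolutions of $\cn$ in \cite{SMM,BG}. Theorem~\ref{t.semismall} assumes nothing about symplectic forms or canonical classes. This is needed here, since $\tilde{\cm}\to\tilde{\cn}$ is ramified along divisors when $Z\ne1$. The finite covers of $T^*(G/P)$ studied in \cite{GLS} are further examples of the varieties in the theorem.

We outline the proof of Theorem~\ref{t.main1}. Each cuspidal datum gives a local system on a locally closed subset of the nilradical of a Borel subalgebra. A finite cover trivializing this local system also contributes unwanted sheaves. To discard them, we place the equations of the cover in a single weighted homogeneous polynomial, whose other terms select a set of monodromy eigenvalues. The required computation of nearby cycles, Lemma~\ref{l.nearby}, combines the idea of the Iomdin--L\^e--Steenbrink formula for functions $g+\delta^m$ (see \cite{GLM}) with that of dimensional reduction for functions linear in some of the variables (see \cite{DP}).

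The paper is organized as follows. Section~\ref{s.notation} collects the results we quote. Section~\ref{s.K} constructs the local systems and their covers, and Section~\ref{s.variety} proves Theorem~\ref{t.main1}. Theorems~\ref{t.semismall} and~\ref{t.main2} are proved in Sections~\ref{s.semismall} and~\ref{s.converse}, independently of Theorem~\ref{t.main1}. Appendix~\ref{a.nearby} contains the proof of Lemma~\ref{l.nearby}.

\section{Background and notation}\label{s.notation}

Varieties are complex and separated, sheaves have complex coefficients, and functors are derived. We fix $T\subset B\subset G$, with $B$ a Borel subgroup, and write $\fu$ for the nilradical of its Lie algebra, so that $\tilde{\cn}=G\times^B\fu$. The identity component of a group $H$ is $H_0$. Superscripts denote stabilizers or fixed points.

A variety $X$ of pure dimension $d$ is rationally smooth if and only if $\shc_X[d]$ is Verdier self-dual. This property passes to quotients by finite groups, and by $\C^*$ acting with finite stabilizers (see \cite{Br}). If $X$ is rationally smooth, the decomposition theorem \cite{BBD} shows that any proper pushforward of $\shc_X$ is a direct sum of shifted simple perverse sheaves.

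\subsection{Cuspidal data and Lusztig sheaves}
Cuspidal data are taken up to conjugacy. Given $\vc=(L,\co_L,\cl)$, we assume that $L\supseteq T$ is a Levi factor of a parabolic subgroup $P=LU_P\supseteq B$. The local system $\cl$ determines a $G$-equivariant local system on $G\times^P(\co_L+\fu_P)$. The Lusztig sheaf $\A_\vc$ is the pushforward to $\cn$ of its intersection complex on $G\times^P(\overline{\co}_L+\fu_P)$.

\begin{Thm}[Lusztig]\label{t.Lusztig}
Let $\vc=(L,\co_L,\cl)$ be a cuspidal datum.
\begin{enumerate}
\item The sheaf $\A_\vc$ is perverse and semisimple. Each simple equivariant perverse sheaf $IC(\overline{\co},\ce)$ lies in a unique Lusztig sheaf, which is $\A_{\vc_0}$ if $\ce$ is trivial.
\item The orbit $\co_L$ is distinguished in $\fl$, and $\cl$ is clean: $j_!\cl=j_*\cl$ for $j:\co_L\hookrightarrow\fl$.
\item Let $e\in\co_L$, and let $\rho$ be the representation of $L^e/L^e_0$ given by $\cl$. Then commutators act by scalars under $\rho$, and $\rho$ is nontrivial unless $\vc=\vc_0$.
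\item The cohomology sheaves of $\A_\vc$ vanish in odd degrees. If an irreducible local system $\ce$ occurs in their restriction to an orbit $\co$, then $IC(\overline{\co},\ce)$ is a summand of $\A_\vc$.
\end{enumerate}
\end{Thm}

Cleanness is \cite[Theorem 23.1]{Lu86}, part (4) is in \cite[Theorem 24.8]{Lu86}, and the rest is in \cite{Lu84}. Part (3) is read from the classification. For a simply connected simple group, cuspidal local systems have rank one unless the group is a spin group. For a spin group, the component groups are extensions of abelian groups by central subgroups of order at most $2$. The assertion for $L$ follows by passing to the simple factors of $[L,L]$.

We also need \cite[Proposition 1.2]{Lu84}. For any parabolic $P=LU_P$, and any nilpotent orbits $\co$ of $G$ and $\co_L$ of $L$,
\begin{equation}\label{e.dim}
\dim\bigl(\co\cap(\overline{\co}_L+\fu_P)\bigr)\le\tfrac12(\dim\co+\dim\co_L).
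\end{equation}
Equivalently, the map $G\times^P(\overline{\co}_L+\fu_P)\to\cn$ is semismall.

Twisting coefficients by a field automorphism $\sigma$ of $\C$ commutes with pullback and pushforward. Hence $\vc^\sigma=(L,\co_L,\cl^\sigma)$ is a cuspidal datum, and $(\A_\vc)^\sigma\cong\A_{\vc^\sigma}$.

\subsection{The extended Springer resolution}
The space $\toric_{ad}=\fu/[\fu,\fu]$ is a toric variety for $T/Z$. Let $\toric$ be its normalization in the function field of $T$. Following \cite{Gr}, put
\[
\tilde{\fu}=\toric\times_{\toric_{ad}}\fu,\qquad\tilde{\cm}=G\times^B\tilde{\fu}.
\]
Then $\tilde{\cm}$ is the normalization of $\tilde{\cn}$ in the function field of the universal cover $\tilde{\co}^{\reg}$ of the regular orbit $\co^{\reg}$. This cover has Galois group $Z$. For $K\subseteq Z$, let $\psi^K:\tilde{\cm}/K\to\cn$ be the induced map. Since $\A_{\vc_\chi}$ has central character $\chi$, taking $K$-invariants in \eqref{e.GPR} gives
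\begin{equation}\label{e.GPRK}
\psi^K_*\shc[\dim\cn]\cong\bigoplus_{\chi|_K=1}\A_{\vc_\chi}.
\end{equation}
On $\co^{\reg}$, the complex $\A_{\vc_\chi}[-\dim\cn]$ is the rank one local system given by $\chi$, and the non-minimal Lusztig sheaves vanish.

\subsection{Nearby cycles}\label{ss.nearby}
For a function $h$, let $\Psi_{h,\lambda}$ and $\Phi_{h,\lambda}$ be the generalized $\lambda$-eigenspaces of monodromy on the nearby and vanishing cycle functors. We use no shift, so the stalks of $\Psi_h\shc$ are the cohomology groups of Milnor fibers. The complex $\Psi_h\cf$ depends only on the restriction of $\cf$ to $\{h\ne0\}$. We use the following standard facts (see \cite{Di}, and \cite{Mas} for (N3)). They are all compatible with actions of finite groups preserving the functions involved.

\begin{itemize}
\item[(N1)] The functor $\Psi_{h,\lambda}$ commutes with proper pushforward and smooth pullback, and $\Psi_{h,1}[-1]$ commutes with duality. There is a distinguished triangle $\shc\to\Psi_{h,1}\shc\to\Phi_{h,1}\shc$ on $h^{-1}(0)$, and $\Psi_{h,\lambda}=\Phi_{h,\lambda}$ for $\lambda\ne1$.
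\item[(N2)] Let $\ce_\lambda$ be the rank one local system on $\C^*$ with monodromy $\lambda^{-1}$, and let $j$ be the inclusion of $\{h\neq0\}$. The restriction of $j_*(\cf\otimes h^*\ce_\lambda)[1]$ to $h^{-1}(0)$ is the cone of a nilpotent endomorphism of $\Psi_{h,\lambda}\cf$. So a stalk of one complex vanishes if and only if the same stalk of the other does. In particular, if $h=\prod z_i^{a_i}$ in local coordinates, and $\lambda^{a_i}\ne1$ for some $i$, then $\Psi_{h,\lambda}\shc$ vanishes at the origin.
\item[(N3)] (Thom--Sebastiani) If $h$ and $g$ are functions of separate variables, then on $\{h=g=0\}$ we have $\Phi_{h+g}\shc\cong\Phi_h\shc\boxtimes\Phi_g\shc[-1]$, compatibly with monodromy.
\item[(N4)] Let $\C^*$ act with positive weights on a vector space $E$, and trivially on a variety $\cu$. Let $h$ be a homogeneous function of degree $d>0$ on $\cu\times E$, and let $S$ be a closed $\C^*$-stable subset of $\{h\ne0\}$. Then the restriction of $\Psi_{h,1}\shc_S$ to $\cu\times\{0\}$ is the pushforward of the constant sheaf along $S/\C^*\to\cu$. Indeed, scaling identifies the local Milnor fibers with the parts of $S\cap\{h=1\}$ lying over small open subsets of $\cu$, and the monodromy with the action of $e^{2\pi i/d}$.
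\end{itemize}

\section{The sheaves $\ck_\vc$}\label{s.K}

In this section we fix a cuspidal datum $\vc=(L,\co_L,\cl)\ne\vc_0$. We attach to it a $B$-equivariant sheaf on $\fu$, and describe a cover trivializing that sheaf.

\subsection{Restriction to the degree two part}
Choose $e\in\co_L$ with a Jacobson--Morozov cocharacter $\gamma$ which takes values in $T$ and is dominant for $L$. Let $\fl=\bigoplus\fl_i$ be the resulting grading. It is even because $e$ is distinguished. Let $Q\supseteq B$ be the parabolic subgroup with Lie algebra $\fl_{\ge0}+\fu_P$. It has Levi factor $M=L^\gamma$ and nilradical $\fu_Q=\fl_{\ge2}+\fu_P$. The projection $\pr:\fu_Q\to\fl_2$ is $Q$-equivariant, where $Q$ acts on $\fl_2$ through $M$.

We recall some consequences of Jacobson--Morozov theory (see \cite{CM}). The set $\Omega=\co_L\cap\fl_2$ is the open $M$-orbit in $\fl_2$. The group $M^e$ is a Levi factor of $L^e$, so it has the same component group. Thus $\cl|_\Omega$ is irreducible. Also $\Omega$ is affine, so $\Omega=\{\Delta\ne0\}$ for a semi-invariant polynomial $\Delta$ on $\fl_2$. Finally, if $\Omega_Q=\pr^{-1}(\Omega)$, then the natural map
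\begin{equation}\label{e.JM}
G\times^Q\Omega_Q\to G\times^P(\co_L+\fu_P)
\end{equation}
is an isomorphism.

The next lemma is due to Lusztig \cite{Lu95}. We include a short proof.

\begin{Lem}\label{l.clean}
The local system $\cl|_\Omega$ is clean in $\fl_2$.
\end{Lem}

\begin{proof}
Let $z\in S^1$ act on $\fl$ by $z^{-2}\gamma(z)$. This action preserves $\co_L$, and its fixed set there is $\Omega$. Since it fixes $e$, it lifts to $\cl$. Let $x\in\fl_2\setminus\Omega$, and let $N\subset\fl$ be a small invariant ball about $x$. By Theorem~\ref{t.Lusztig}(2), $H^*(N\cap\co_L,\cl)=0$, so the equivariant cohomology vanishes as well. By the localization theorem, $H^*_{S^1}(N\cap\Omega,\cl)=H^*(N\cap\Omega,\cl)\otimes H^*_{S^1}(pt)$ is a torsion module. Hence $H^*(N\cap\Omega,\cl)=0$.
\end{proof}

Let $\ck_\vc$ be the extension by zero to $\fu$ of the local system $\pr^*(\cl|_\Omega)$ on $\Omega_Q$. By the lemma, it is also the $*$-extension, and $\ck_\vc[\dim\fu_Q]$ is a simple perverse sheaf. For a $B$-equivariant sheaf $\cf$ on $\fu$, write $\Ind_B^G\cf$ for the corresponding $G$-equivariant sheaf on $\tilde{\cn}$.

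\begin{Prop}\label{p.induce}
We have $\mu_*\Ind_B^G\ck_\vc\cong\A_\vc[-2\dim\fu_Q]\otimes H^*(Q/B)$.
\end{Prop}

\begin{proof}
By cleanness and \eqref{e.JM}, the complex $\A_\vc[-2\dim\fu_Q]$ is the $!$-pushforward of the local system on $G\times^Q\Omega_Q$ defined by $\cl$. The left side of the formula is the $!$-pushforward of its pullback to $G\times^B\Omega_Q$. Now apply the Leray--Hirsch theorem to the $Q/B$-bundle $G\times^B\Omega_Q\to G\times^Q\Omega_Q$.
\end{proof}

\subsection{A cover and its equations}
View the representation $\rho$ of Theorem~\ref{t.Lusztig}(3) as a representation of $M^e$, and let $A$ be its image. Then $\tilde{\Omega}=M/\ker\rho$ is a Galois cover of $\Omega$ with group $A$, and the deck transformations commute with $M$.

\begin{Lem}\label{l.Gamma}
There is a cyclic subgroup $\Gamma\subseteq A$, of squarefree order $n>1$, with the following property. In the pushforward of $\shc_{\tilde{\Omega}}$ to $\Omega$, the isotypic component of each faithful character of $\Gamma$ is a direct sum of Galois conjugates of $\cl|_\Omega$. Every Galois conjugate occurs for some faithful character.
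\end{Lem}

\begin{proof}
Let $C$ be the cyclic group of scalars in $A$. It contains $[A,A]$ by Theorem~\ref{t.Lusztig}(3). If $C$ were trivial, then $A$ would be abelian, $\rho$ would have dimension one, and $A=C$ would be trivial. Since $\vc\ne\vc_0$, we conclude that $C\ne1$.

If $a\in A\setminus C$, then $a$ is not central, so $a$ is conjugate to $\zeta a$ for a scalar $\zeta\ne1$. Hence the character of $\rho$ vanishes outside $C$. It follows that the representation of $A$ induced from the tautological character of $C$ is a multiple of $\rho$. The faithful characters of $C$ are the Galois conjugates of the tautological one, so they induce to multiples of the Galois conjugates of $\rho$.

Let $n$ be the product of the primes dividing $|C|$, and let $\Gamma\subseteq C$ have order $n$. A character of $C$ is faithful if and only if its restriction to $\Gamma$ is faithful. The isotypic components in the statement correspond to representations of $A$ induced from faithful characters of $\Gamma$, so induction in stages completes the proof.
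\end{proof}

\begin{Lem}\label{l.equations}
There exist $M\times\Gamma$-modules $V_1$ and $F_1$, an equivariant closed embedding $\tilde{\Omega}\subset\Omega\times V_1$ over $\Omega$, an equivariant polynomial map $s_1:\fl_2\times V_1\to F_1$, and a $\Gamma$-invariant, $M$-semi-invariant polynomial $\delta_1$ on $\fl_2\times V_1$, such that:
\begin{enumerate}
\item the closure of $\tilde{\Omega}$ in $\fl_2\times V_1$ is finite over $\fl_2$;
\item $\tilde{\Omega}=\{s_1=0,\ \delta_1\ne0\}$;
\item at each point of $\tilde{\Omega}$, the derivative of $s_1$ along $V_1$ is an isomorphism $V_1\to F_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a finite-dimensional submodule $V_1^*\subset\C[\tilde{\Omega}]$ which generates this algebra over $\C[\Omega]$. After multiplying it by a power of $\Delta$, we may assume that its elements are integral over $\C[\fl_2]$. This gives the embedding and (1).

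Let $I$ be the ideal of $\tilde{\Omega}$ in $\Omega\times V_1$. Since $\tilde{\Omega}\to\Omega$ is \'etale, differentiation along $V_1$ gives an isomorphism $I/I^2\cong\C[\tilde{\Omega}]\otimes V_1^*$. As $M\times\Gamma$ is reductive, we can lift $1\otimes V_1^*$ equivariantly to $I$. We obtain an equivariant map $s':\Omega\times V_1\to V_1$ which vanishes on $\tilde{\Omega}$ and whose derivative along $V_1$ is the identity there. So $\tilde{\Omega}$ is open and closed in the zero set of $s'$. Choose an invariant function $b$ on $\Omega\times V_1$ equal to $1$ on $\tilde{\Omega}$ and to $0$ on the rest of this zero set. For large $a$, the maps $s_1=\Delta^as'$ and $\delta_1=\Delta^ab$ are polynomial, and $\Delta$ divides $\delta_1$. They satisfy (2) and (3), with $F_1$ a twist of $V_1$ by a character of $M$.
\end{proof}

\section{A variety for all Lusztig sheaves}\label{s.variety}

In this section we prove Theorem~\ref{t.main1}. Most of the work goes into the following proposition, which treats one cuspidal datum at a time.

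\begin{Prop}\label{p.block}
Let $\vc\ne\vc_0$ be a cuspidal datum and let $t_\vc\in\PP^1$. There is a normal, rationally smooth $B$-variety $Y_\vc$ and a projective equivariant map $q_\vc:Y_\vc\to\fu\times\PP^1$ with nonempty connected fibers, where $B$ acts trivially on $\PP^1$, such that:
\begin{enumerate}
\item over $\fu\times(\PP^1\setminus\{t_\vc\})$, the map $q_\vc$ is a trivial bundle whose fiber is normal and rationally smooth;
\item $(q_\vc)_*\shc$ is a direct sum of shifts of the constant sheaf and of the sheaves $\ck_{\vc^\sigma}$, placed on $\fu\times\{t_\vc\}$, and every Galois conjugate $\vc^\sigma$ occurs.
\end{enumerate}
\end{Prop}

We need one local computation, which is proved in Appendix~\ref{a.nearby}.

\begin{Lem}\label{l.nearby}
Let $Y$ be a smooth irreducible variety, $F$ a vector space of dimension $r\ge2$, and $s:Y\to F$ and $\delta:Y\to\C$ morphisms. Suppose that $S=\{s=0,\ \delta\ne0\}$ is irreducible and that $s$ is a submersion along $S$. Define $h=\langle\xi,s\rangle+\delta^m$ on $Y\times F^*$, where $\xi\in F^*$. If $m$ is sufficiently large and $\lambda$ is a primitive $m$-th root of unity, then $\Psi_{h,\lambda}\shc$ is supported on $Y\times\{0\}$, and
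\[
\Psi_{h,\lambda}\shc\cong\Psi_{\delta,1}\shc_S[-2r].
\]
This isomorphism is equivariant for any finite group acting on $Y$ and linearly on $F$, for which $s$ is equivariant and $\delta$ is invariant.
\end{Lem}

Note that nothing is assumed about the zero set of $s$ inside $\{\delta=0\}$.

\subsection{The hypersurface}\label{ss.hypersurface}
We keep the notation of Section~\ref{s.K}, and take $t_\vc=0$. The group $B\subseteq Q$ acts on $V_1$ and $F_1$ through $M$. Put
\[
\cu=\fu\times\C,\qquad V=\C\oplus\fu_Q\oplus V_1,\qquad F=\C\oplus\fu\oplus F_1,\qquad r=\dim F .
\]
We write points of $\cu$ as $(x,t)$ and points of $V$ as $(\tau,y,v)$. Fix $d$ greater than the degrees of $s_1$ and $\delta_1$, and define polynomial maps $s:\cu\times V\to F$ and $\delta:\cu\times V\to\C$ by
\[
s=\Bigl(t,\ \tau x-y,\ \tau^ds_1\bigl(\tfrac{\pr(y)}{\tau},\tfrac{v}{\tau}\bigr)\Bigr),\qquad
\delta=\tau^d\delta_1\bigl(\tfrac{\pr(y)}{\tau},\tfrac{v}{\tau}\bigr).
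\]
The map $s$ is $B\times\Gamma$-equivariant. The function $\delta$ is $\Gamma$-invariant, is divisible by $\tau$, and transforms under $B$ by a character $\kappa$. Let $\tilde{\Omega}_Q=\Omega_Q\times_\Omega\tilde{\Omega}\subset\fu_Q\times V_1$. By Lemma~\ref{l.equations},
\[
S:=\{s=0,\ \delta\ne0\}=\bigl\{\bigl((x,0),(\tau,\tau x,\tau v)\bigr)\mid(x,v)\in\tilde{\Omega}_Q,\ \tau\in\C^*\bigr\}\cong\tilde{\Omega}_Q\times\C^* .
\]
The derivative of $s$ in the variables $(t,x,v)$ is invertible along $S$, so Lemma~\ref{l.nearby} applies. Choose a prime $p\nmid n$ so large that its conclusion holds for $m=np$.

Introduce a variable $u_\ell$ for each prime $\ell$ dividing $m$, and let $k\ge2$ be the number of these primes. Set $E=V\oplus F^*\oplus\C^k$, and define a function on $\cu\times E$ by
\begin{equation}\label{e.Theta}
\Theta=\langle\xi,s\rangle+\delta^m+\sum_{\ell\mid m}u_\ell^\ell .
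\end{equation}
We use three commuting actions on $\cu\times E$.
\begin{itemize}
\item The group $\C^*$ acts trivially on $\cu$. It acts with weight $1$ on $V$, with weights $dm$, $dm-1$, $dm-d$ on the three summands of $F^*$, and with weight $dm/\ell$ on $u_\ell$. These weights are positive, and $\Theta$ has degree $dm$.
\item The group $\Gamma$ acts on $V$ and $F^*$ as above. We identify it with the product over $\ell\mid n$ of the groups of $\ell$-th roots of unity, and let it scale the $u_\ell$ accordingly, fixing $u_p$. Then $\Theta$ is invariant.
\item The group $B$ acts on $\cu\times V$ as above, on $F^*$ by the dual action twisted by $\kappa^m$, and on the $u_\ell$-axis by $\kappa^{m/\ell}$. Then $\Theta$ transforms by $\kappa^m$.
\end{itemize}
Let $\PP=(E\setminus\{0\})/(\C^*\times\Gamma)$, a finite quotient of a weighted projective space. Let $Y^\circ\subset\cu\times\PP$ be the $B$-stable hypersurface $\Theta=0$, and let $q:Y^\circ\to\cu$ be the projection.

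\subsection{Proof of Proposition~\ref{p.block}}
If $\cf$ is a $\Gamma$-equivariant complex, we write $\cf^\Gamma$ for the invariant part of its pushforward to the quotient by $\Gamma$. The proof has five steps.

\medskip
{\em Step 1.} We compute $\Phi_{\Theta,1}\shc$. The function $\sum u_\ell^\ell$ has an isolated critical point. The reduced cohomology of its Milnor fiber is a vector space $H$ in degree $k-1$. By (N3), $H$ is the tensor product over $\ell\mid m$ of the sums of the nontrivial characters of the groups of $\ell$-th roots of unity. The product of these groups is cyclic of order $m$, and the monodromy is a generator. Hence the monodromy eigenvalues on $H$ are primitive $m$-th roots of unity, and the characters of $\Gamma$ occurring in $H$ are exactly the faithful ones.

All critical points of $\Theta$ satisfy $u_\ell=0$ for all $\ell$. So (N3) and Lemma~\ref{l.nearby} give a $\Gamma$-equivariant isomorphism
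\begin{equation}\label{e.vanishing}
\Phi_{\Theta,1}\shc\cong\Psi_{\delta,1}\shc_S\otimes H[-2r-k],
\end{equation}
where the right side is supported on the closure $\overline{S}\subset\cu\times V$.

\medskip
{\em Step 2.} Let $\ck=(\Psi_{\delta,1}\shc_S\otimes H)^\Gamma$. We claim that $\ck$ is supported on $\cu\times\{0\}$, and that it is a direct sum of sheaves $\ck_{\vc^\sigma}$ placed on $\{t=0\}$, with every conjugate occurring.

By Lemma~\ref{l.equations}(1), $v$ is bounded on $\tilde{\Omega}_Q$ whenever $x$ is bounded. Hence $\overline{S}\cap\{\tau=0\}\subseteq\cu\times\{0\}$. The set $\overline{S}\cap\{\tau\ne0\}$ is finite over $\fu_Q\times\C^*$, and $S$ is the inverse image of $\Omega_Q\times\C^*$. Let $j:S\to\overline{S}$ be the inclusion. Fix a point of $(\fu_Q\setminus\Omega_Q)\times\C^*$, and sum the stalks of $j_*\shc_S$ over the finitely many points above it. By Lemma~\ref{l.Gamma}, and Lemma~\ref{l.clean} applied to the conjugates of $\cl$, this sum contains no faithful character of $\Gamma$. By (N2), the same is true for $\Psi_{\delta,1}\shc_S$. Thus $\ck$ vanishes where $\tau\ne0$, which proves the assertion about its support.

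By (N4), the restriction of $\Psi_{\delta,1}\shc_S$ to $\cu\times\{0\}$ is the $*$-pushforward of the constant sheaf on $S/\C^*=\tilde{\Omega}_Q$. The rest of the claim now follows from the same two lemmas.

\medskip
{\em Step 3.} We show that $Y^\circ$ is normal and rationally smooth. Let $\hat{Y}$ be the zero set of $\Theta$ in $\cu\times(E\setminus\{0\})$. The critical points of $\Theta$ satisfy $t=0$ and $u_\ell=0$ for all $\ell$, so they have codimension at least $3$ in $\cu\times E$. By Serre's criterion $\hat{Y}$ is normal, and so is its quotient $Y^\circ$.

By Steps 1 and 2, $(\Phi_{\Theta,1}\shc)^\Gamma$ vanishes on $\hat{Y}/\Gamma$. So by (N1), the constant sheaf on $\hat{Y}/\Gamma$ is isomorphic to $(\Psi_{\Theta,1}\shc)^\Gamma$, which is self-dual after a shift by $\dim\hat{Y}$. Hence $\hat{Y}/\Gamma$ is rationally smooth. Since $\C^*$ acts on it with finite stabilizers, $Y^\circ$ is rationally smooth as well.

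\medskip
{\em Step 4.} We determine the summands of $q_*\shc$. Let $q':(\cu\times\PP)\setminus Y^\circ\to\cu$ be the projection. By (N4), the restriction of $(\Psi_{\Theta,1}\shc)^\Gamma$ to $\cu\times\{0\}$ is $q'_*\shc$. Therefore we have distinguished triangles
\[
\shc_\cu\to q'_*\shc\to\ck[-2r-k],\qquad
q_*\shc[-2]\to\shc_\cu\otimes H^*(\PP)\to q'_*\shc .
\]
The first comes from (N1) and \eqref{e.vanishing}. The second is the Gysin triangle, which is available because $Y^\circ$ and $\cu\times\PP$ are rationally smooth. It follows that the nonconstant composition factors of the perverse cohomology of $q_*\shc$ are exactly the $\ck_{\vc^\sigma}[\dim\fu_Q]$. By the decomposition theorem, $q_*\shc$ has the form required in (2).

\medskip
{\em Step 5.} It remains to extend the family over $t=\infty$. Let $\xi_0$ be the first component of $\xi$, and let $E'\subset E$ be the hyperplane $\xi_0=0$. Then $\Theta=t\xi_0+\Theta'$, where $\Theta'$ is a function on $\fu\times E'$ vanishing on $\fu\times\{0\}$. Regard $t$ as a section of $\mathcal{O}_{\PP^1}(1)$ and $\xi_0$ as a vector in $\mathcal{O}_{\PP^1}(-1)$. The same equation then defines a variety $Y_\vc$, projective over $\fu\times\PP^1$, which restricts to $Y^\circ$ over $\cu$. Away from $t=0$ we can solve for $\xi_0$, so there $Y_\vc$ is a trivial bundle with fiber $(E'\setminus\{0\})/(\C^*\times\Gamma)$. This proves (1), and shows that $Y_\vc$ is normal and rationally smooth. Part (2) follows from (1), Step 4 and the decomposition theorem. Finally, each fiber is the image of the zero set of one equation in a projective space of dimension at least $2$, so it is nonempty and connected.\qed

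\subsection{Proof of Theorem~\ref{t.main1}}
Suppose first that \eqref{e.main} holds. The complex $f_*\shc_X$ is isomorphic to its Galois conjugates, so $\{\vc\mid V_\vc\ne0\}$ is Galois stable. The closed $G$-stable set $f(X)$ contains $0$, so $f_*\shc_X$ has a nonzero stalk there. By Theorem~\ref{t.Lusztig}(1) and (4), the only Lusztig sheaf with this property is $\A_{\vc_0}$. Hence $V_{\vc_0}\ne0$.

Conversely, let $\Sigma$ be a Galois stable set containing $\vc_0$. Choose distinct points $t_\vc\in\PP^1$ for $\vc\in\Sigma\setminus\{\vc_0\}$, and let $Y$ be the fiber product of the $Y_\vc$ over $\fu\times\PP^1$. Near any point of $\PP^1$, all but at most one of the factors are trivial bundles. Hence $Y$ is normal and rationally smooth. It is connected, and therefore irreducible.

By the K\"unneth formula, the pushforward of $\shc_Y$ to $\fu\times\PP^1$ is the tensor product of the $(q_\vc)_*\shc$. Each factor has a constant summand, and nonconstant summands of different factors have disjoint supports. So the pushforward of $\shc_Y$ to $\fu$ is a direct sum of shifts of $\shc_\fu$ and of the $\ck_\vc$ for $\vc\in\Sigma\setminus\{\vc_0\}$, and all of these occur.

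Put $X=G\times^BY$. This variety is irreducible, normal, rationally smooth and projective over $\tilde{\cn}$. The pushforward of $\shc_X$ to $\tilde{\cn}$ is a direct sum of shifted simple $G$-equivariant perverse sheaves, and such a sheaf is determined by its restriction to $\fu$. The summands are therefore shifts of $\shc_{\tilde{\cn}}$ and of the $\Ind_B^G\ck_\vc$. Applying $\mu_*$ and Proposition~\ref{p.induce} gives \eqref{e.main}, with $V_\vc\ne0$ exactly for $\vc\in\Sigma$.\qed

\begin{example}\label{ex.G2}
For $G_2$ there is a much smaller model. There is one cuspidal datum $\vc\ne\vc_0$, and it has $L=G$. Here $Q/B=\PP^1$, and $\fu_Q\subset\fu$ is the hyperplane $x_\alpha=0$, where $\alpha$ is the short simple root. The space $\fl_2$ consists of binary cubics, $\Delta$ is the discriminant, and $\cl|_\Omega$ is the local system of $\sqrt{\Delta}$. Extend $\Delta$ to $\fu$ by the $T$-equivariant projection, and put
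\[
Y=\{(x,[y:z:w])\in\fu\times\PP(1,1,2)\mid z^2-\Delta(x)y^2=x_\alpha w\}.
\]
For $b\in B$ we have $\Delta(bx)=\kappa(b)^2\Delta(x)+x_\alpha\beta(b,x)$, for a character $\kappa$ and a regular function $\beta$. We let $b$ send $(x,[y:z:w])$ to
\[
\bigl(bx,[y:\kappa(b)z:\alpha(b)^{-1}(\kappa(b)^2w-\beta(b,x)y^2)]\bigr).
\]
This is an action, because it is one on the dense set $x_\alpha\ne0$. By Lemma~\ref{l.clean} and (N2), $\Psi_{\Delta,-1}\shc=0$. So (N3) shows that $Y$ is rationally smooth where $y\ne0$, and elsewhere it has only quotient singularities. The fiber of $Y\to\fu$ over a point of $\Omega_Q$ is a pair of lines meeting in a point, and every other fiber is a $\PP^1$. Thus $\shc_Y$ pushes forward to $\shc_\fu\oplus\shc_\fu[-2]\oplus\ck_\vc[-2]$. The variety $X=G\times^BY$ has dimension $\dim\cn+1$, and
\[
f_*\shc_X[\dim\cn]\cong(\A_{\vc_0}\oplus\A_\vc)\otimes H^*(\PP^1).
\]
\end{example}

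\section{Semismall maps to the nilpotent cone}\label{s.semismall}

In this section we prove Theorem~\ref{t.semismall}. The strategy is to show that semismallness controls the fixed points of every subtorus of $T$. This forces $X_0=f^{-1}(0)$ to be a single orbit $G/P$, and we then spread an attracting set over this orbit. The use of $T$-stable curves and subtori of codimension one follows the approach of Carrell--Peterson and Brion to rational smoothness (see \cite{Br}).

\subsection{Preliminary lemmas}
Given an action of $\C^*$ on $X$ and a fixed point $x$, let $X_x^+$ and $X_x^-$ be the sets of points which tend to $x$ as $t\to0$ and as $t\to\infty$, respectively.

\begin{Lem}\label{l.BB}
If $X$ is an irreducible affine $\C^*$-variety and $x$ is a fixed point, then
\[
\dim X\le\dim X_x^++\dim X_x^-+\dim_xX^{\C^*}.
\]
\end{Lem}

\begin{proof}
Each $X_x^\pm$ is a closed cone with vertex $x$, so $\dim X_x^\pm$ homogeneous functions on $X$ suffice to cut out $x$ in it. Choose also $\dim_xX^{\C^*}$ invariant functions whose zero set in $X^{\C^*}$ has $x$ as an isolated point. Let $X'$ be an irreducible component through $x$ of the common zero set of all these functions. It is $\C^*$-stable. The fiber of $X'\to X'/\!/\C^*$ through $x$ is $X'\cap(X_x^+\cup X_x^-)=\{x\}$. Hence the general fiber is finite, and $\C^*$ acts trivially on $X'$. So $X'=\{x\}$, and Krull's theorem gives the inequality.
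\end{proof}

\begin{Lem}\label{l.meet}
Let $X$ be any $G$-variety with a proper equivariant map $f:X\to\cn$.
\begin{enumerate}
\item Let $H\supseteq T$ be a closed connected subgroup. Every nonempty closed $H$-stable subset of $f^{-1}(\fh)$ meets $X_0$.
\item Let $P\supseteq B$, and let $Y\subseteq f^{-1}(\fp)$ be closed and $P$-stable. If $Y\cap X_0$ is a single point $x_0$ with stabilizer $P$, then $G\times^PY\to X$ is injective.
\end{enumerate}
\end{Lem}

\begin{proof}
A nilpotent element of $\fh$ is $H$-conjugate into the Lie algebra of a Borel subgroup of $H$ containing $T$. It then lies in the nilradical of a Borel subalgebra of $\fg$ containing $\ft$, so $0$ is in the closure of its $T$-orbit. Since $f$ is closed, (1) follows.

For (2), by the Bruhat decomposition it suffices to show that $Y\cap wY\ne\emptyset$ implies $w\in P$, for $w\in N_G(T)$. Apply (1) to $Y\cap wY$ and $H=P\cap wPw^{-1}$. We obtain $wx_0=x_0$, so $w\in P$.
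\end{proof}

Now assume that $X$ is normal and irreducible and that $f$ is semismall. The image of $f$ is an orbit closure, and the fibers over its open orbit are finite. So $X$ has a dense orbit, and $\dim X=2n$ is even. For any parabolic $P=LU_P$ and nilpotent $L$-orbit $\co_L$, the estimate \eqref{e.dim} gives
\begin{equation}\label{e.dimX}
\dim f^{-1}(\overline{\co}_L+\fu_P)\le n+\tfrac12\dim\co_L .
\end{equation}
By Sumihiro's theorem \cite{Su}, a normal variety with a torus action is covered by stable affine open sets.

\begin{Lem}\label{l.fixed}
Let $\gamma$ be a cocharacter of $T$, let $L=G^\gamma$, and let $F$ be an irreducible component of $X^\gamma$. Then $f(F)=\overline{\co}_L$ for a nilpotent $L$-orbit with $\dim\co_L=\dim F$. For general $x\in F$, we have $\dim X_x^+=\dim X_x^-=n-\frac12\dim F$.
\end{Lem}

\begin{proof}
The set $f(F)$ is a closed irreducible $L$-stable subset of $\cn\cap\fl$, so it is an orbit closure $\overline{\co}_L$ with $\dim\co_L\le\dim F$. Choose a $\gamma$-stable affine open set which meets $F$ and no other component of $X^\gamma$. It contains $X_x^\pm$ for each of its fixed points $x$. Let $a^\pm$ be the general value of $\dim X_x^\pm$. The union of the $X_x^\pm$ maps into $\overline{\co}_L+\fu_{P^\pm}$, where $P^\pm$ are the two opposite parabolics defined by $\gamma$. So \eqref{e.dimX} gives $\dim F+a^\pm\le n+\frac12\dim\co_L$. By Lemma~\ref{l.BB},
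\[
2n\le a^++a^-+\dim F\le2n+\dim\co_L-\dim F\le2n .
\]
Hence all of these inequalities are equalities.
\end{proof}

Any subtorus of $T$ has a cocharacter with the same fixed points in $X$ and in $\fg$, so the first assertion of the lemma holds for subtori as well. In particular, $X^T$ is finite.

\subsection{Proof of Theorem~\ref{t.semismall}}
A map which factors as in the theorem is semismall by \eqref{e.dim}. For the converse, choose a $B$-fixed point $x_0$ of the complete variety $X_0$. Let $P=LU_P\supseteq B$ be its stabilizer, and let $X_1\subseteq X$ be a $T$-stable affine open neighborhood of $x_0$.

\medskip
{\em Step 1.} We show that $X_0=G\cdot x_0$. The Stein factorization of $f$ is an affine $G$-variety with a dense orbit, so it has only one closed orbit. Its points over $0$ are fixed by $G$, so there is only one of them. Hence $X_0$ is connected. If $X_0\ne G\cdot x_0$, then some irreducible component $X_0'$ of $X_0$ strictly contains the closed orbit $G\cdot x_0$.

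Choose $\dim G/P$ eigenfunctions for $T$ on $X_1$ which vanish at $x_0$ and restrict to local coordinates on $G\cdot x_0$. Their zero set in $X_0'$ has positive dimension at $x_0$. Cutting it by further eigenfunctions vanishing at $x_0$, we find a closed irreducible $T$-stable curve $C\subseteq X_0$ which passes through $x_0$ and is not contained in $G\cdot x_0$.

Since $X^T$ is finite, $T$ acts nontrivially on $C$. Let $T'$ be the subtorus of codimension one which fixes $C$ pointwise, and let $F$ be a component of $X^{T'}$ containing $C$. The group $L'=G^{T'}$ has semisimple rank at most one. By Lemma~\ref{l.fixed}, $f(F)$ is a nilpotent $L'$-orbit closure of dimension $\dim F>0$. So $L'$ has semisimple rank one, $F$ is a surface, and $F\not\subseteq X_0$. Thus $C$ is a component of $F\cap X_0$, and is $L'$-stable. The group $[L',L']$ acts nontrivially on $C$, since $T\subset T'[L',L']$. A one-dimensional orbit of this group is complete, so $C$ is a single orbit. Then $C\subseteq G\cdot x_0$, a contradiction.

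\medskip
{\em Step 2.} Let $\gamma$ be a dominant cocharacter with $G^\gamma=L$. Let $F$ be a component of $X^\gamma$ through $x_0$, and write $f(F)=\overline{\co}_L$. The points which tend to a point of $F\cap X_1$ as $t\to0$ form a closed subset of $X_1$. It lies in $f^{-1}(\overline{\co}_L+\fu_P)$, and by Lemma~\ref{l.fixed} it has a component of dimension at least $n+\frac12\dim F$. Let $Y$ be the closure of this component in $X$. By \eqref{e.dimX}, $Y$ has dimension exactly $n+\frac12\dim F$ and is an irreducible component of $f^{-1}(\overline{\co}_L+\fu_P)$. In particular, $Y$ is $P$-stable.

We claim that $Y\cap X_0=\{x_0\}$. This set is nonempty by Lemma~\ref{l.meet}(1). It is a closed $B$-stable subset of $G/P$, so each of its components contains $x_0$. It therefore suffices to consider a point $z\in Y$ in the open cell $U_P^-\cdot x_0$, where $U_P^-$ is the opposite unipotent radical. Since $\gamma(t)z\to x_0$ as $t\to\infty$, we have $z\in X_1$. By the definition of $Y$, the limit as $t\to0$ also exists in $X_1$. A map from $\PP^1$ to an affine variety is constant, so $z=x_0$.

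\medskip
{\em Step 3.} The points of $Y$ which are not isolated in their fiber of $f|_Y$ form a closed $P$-stable set. It does not meet $X_0$ by Step 2, so it is empty by Lemma~\ref{l.meet}(1). Thus $Y\to\overline{\co}_L+\fu_P$ is finite, which gives
\[
n-\tfrac12\dim F\le\dim\fu_P .
\]
On the other hand, $U_P^-\cdot x\subseteq X_x^-$ for $x\in F$. For general $x$, this orbit has dimension at least $\dim U_P^-\cdot x_0=\dim\fu_P$. So Lemma~\ref{l.fixed} gives the opposite inequality. Consequently $Y\to\overline{\co}_L+\fu_P$ is surjective, and $\dim G\times^PY=2n$.

The map $G\times^PY\to X$ is proper, and it is injective by Lemma~\ref{l.meet}(2). By dimension it is bijective. Since $X$ is normal, it is an isomorphism, and the theorem follows.\qed

\medskip
As a consequence, the extended Springer resolution has a universal property.

\begin{Cor}\label{c.universal}
Let $X$ be an irreducible $G$-variety and $f:X\to\cn$ a surjective, proper, equivariant, semismall map. Then $\psi$ factors through a surjection $\tilde{\cm}\to X$, and $f_*IC(X)$ is a direct summand of $\bigoplus_\chi\A_{\vc_\chi}$.
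\end{Cor}

\begin{proof}
Apply Theorem~\ref{t.semismall} to the normalization $X'$ of $X$. By dimension, $\co_L$ is regular. The open orbit of $X'$ is $\tilde{\co}^{\reg}/K$ for some $K\subseteq Z$, and $X'$ is the normalization of $G\times^P(\overline{\co}_L+\fu_P)$ in its function field. Since $\tilde{\cm}$ is normal, the map $\tilde{\cm}\to G\times^P(\overline{\co}_L+\fu_P)$ lifts to $X'$. The resulting map $\tilde{\cm}\to X$ is proper, surjective and generically finite. By the decomposition theorem, $IC(X)$ is a summand of the pushforward of $\shc_{\tilde{\cm}}[\dim\cn]$. Now use \eqref{e.GPR}.
\end{proof}

\section{A converse theorem for the extended Springer resolution}\label{s.converse}

To handle varieties which are not normal, we use the following vanishing result.

\begin{Lem}\label{l.Leviregular}
Let $\gamma$ be a cocharacter of $G$, and let $x$ be a regular nilpotent element of $\fg^\gamma$. If $\vc$ is not minimal, then the stalk of $\A_\vc$ at $x$ is zero.
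\end{Lem}

\begin{proof}
By cleanness, the stalk is a shift of the compactly supported cohomology of a local system on $\mathcal{P}_x=\{gP\mid g^{-1}\cdot x\in\co_L+\fu_P\}$. Since it vanishes in odd degrees, it suffices to show that $\mathcal{P}_x$ has Euler characteristic zero. We show that $\gamma$ has no fixed point on $\mathcal{P}_x$.

If there is one, then after conjugating we may assume that $\gamma$ takes values in $L$ and that $x\in\co_L+\fu_P$. Now $\fp^\gamma$ is a parabolic subalgebra of $\fg^\gamma$ containing the regular nilpotent element $x$. So the projection of $x$ to its Levi factor $\fl^\gamma$ is regular in $\fl^\gamma$. This projection lies in the distinguished orbit $\co_L$, so $\fl^\gamma=\fl$. Thus $\co_L$ is regular, contrary to assumption.
\end{proof}

\begin{Rem}
The lemma shows that every simple perverse sheaf attached to a Levi-regular orbit lies in a minimal Lusztig sheaf. It thus gives a uniform proof of \cite[Theorem 1.2]{GPR26}, which is proved there type by type.
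\end{Rem}

\subsection{Proof of Theorem~\ref{t.main2}}
Write $f_*\shc_X$ as in \eqref{e.main}. We saw in the proof of Theorem~\ref{t.main1} that $V_{\vc_0}\ne0$, by an argument using only that $f$ is proper and equivariant. So $f$ is surjective. If all shifts are equal, then the complete fiber over a regular element has cohomology in one degree only, so it is finite. Thus $\dim X=\dim\cn$ under either hypothesis.

\medskip
{\em Step 1.} We show that $f$ is semismall. The irreducible variety $f^{-1}(\co^{\reg})$ is a finite equivariant cover of $\co^{\reg}$, so it is $\tilde{\co}^{\reg}/K$ for some $K\subseteq Z$. Restriction to $\co^{\reg}$ determines the $V_{\vc_\chi}$, and by \eqref{e.GPRK} we obtain
\begin{equation}\label{e.R}
f_*\shc_X\cong\psi^K_*\shc\oplus\mathcal{R},
\end{equation}
where $\mathcal{R}$ is a sum of shifts of non-minimal Lusztig sheaves.

Let $x\in\cn$ and $d=\dim f^{-1}(x)$. The restriction of $R^{2d}f_*\shc_X$ to $G\cdot x$ is the permutation local system on the $d$-dimensional components of the fibers, so it contains the trivial local system. By Theorem~\ref{t.Lusztig}(1) and (4), this must come from the summand $\A_{\vc_0}[-\dim\cn]$. As $\A_{\vc_0}$ is perverse, $2d-\dim\cn\le-\dim G\cdot x$. So $f$ is semismall. Moreover, only this summand has a nonzero stalk at $0$, so $H^*(X_0)\cong H^*(G/B)$ and $\dim X_0=\dim G/B$.

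\medskip
{\em Step 2.} Let $\nu:X'\to X$ be the normalization, and apply Theorem~\ref{t.semismall} to $X'$. The fiber over $0$ has dimension $\dim G/P$, so $P=B$ by Step 1. Thus $X'$ is the normalization of $\tilde{\cn}$ in the function field of $\tilde{\co}^{\reg}/K$. That is, $X'=\tilde{\cm}/K=G\times^BY$, where $Y=(\toric/K)\times_{\toric_{ad}}\fu$.

\medskip
{\em Step 3.} Suppose that $\nu$ is not injective. The set $\nu(Y)$ meets $X_0$ in one point. The stabilizer of this point contains $B$ with finite index, so it is $B$. By Lemma~\ref{l.meet}(2), $G\times^B\nu(Y)\to X$ is injective. Hence $\nu$ identifies two distinct points $(v,x)$ and $(v',x)$ of $Y$.

Let $\gamma$ be a dominant cocharacter which is orthogonal to exactly those simple roots having nonzero coefficient in $x$. Then $x_1=\lim_{t\to0}\gamma(t)\cdot x$ is regular nilpotent in $\fg^\gamma$. Since $\gamma$ fixes the image of $x$ in $\toric_{ad}$, it fixes $v$ and $v'$. Passing to the limit, we see that $\nu$ identifies the distinct $\gamma$-fixed points $(v,x_1)$ and $(v',x_1)$.

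The set $(G/B)^\gamma$ is a finite union of flag varieties of $\fg^\gamma$, and each contains one point of the Springer fiber of $x_1$. So $\gamma$ has finitely many fixed points on $(\psi^K)^{-1}(x_1)$. The finite map $\nu$ sends them onto the fixed points of $f^{-1}(x_1)$, and not injectively. Hence $f^{-1}(x_1)$ has smaller Euler characteristic than $(\psi^K)^{-1}(x_1)$. This contradicts \eqref{e.R}, since the stalk of $\mathcal{R}$ at $x_1$ vanishes by Lemma~\ref{l.Leviregular}.

Therefore $\nu$ is finite and bijective, so it is a homeomorphism. The formula for $f_*\shc_X$ now follows from \eqref{e.GPRK}.\qed

\subsection{The sum of all Lusztig sheaves}
We can now say exactly when the type $A$ theorem of \cite{GPR23} has an unshifted analogue.

\begin{Cor}\label{c.types}
Let $G$ be simple. There is an irreducible $G$-variety $X$ with a proper equivariant map $f:X\to\cn$, such that a shift of $f_*\shc_X$ is $\bigoplus_\vc\A_\vc^{\oplus m_\vc}$ with all $m_\vc\ge1$, if and only if $G$ has type $A_n$, $B_2$, $B_3$, $D_4$ or $D_6$. In these cases all $m_\vc=1$, and $\tilde{\cm}$ maps homeomorphically onto $X$.
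\end{Cor}

\begin{proof}
By Theorem~\ref{t.main2} and \eqref{e.GPR}, such an $X$ exists if and only if every cuspidal datum is minimal, and then $K=1$. By Lusztig's classification (see \cite{Lu84} or \cite[Section 5 and Appendix C]{GPR26}), non-minimal data exist exactly in the exceptional types, in $B_n$ for $n\ge4$, in $C_n$ for $n\ge3$, and in $D_n$ for $n=5$ or $n\ge7$.
\end{proof}

\begin{Rem}
Irreducibility is needed in Theorem~\ref{t.main2}. With the notation of Example~\ref{ex.G2}, let $\cn_M$ be the nilpotent cone of $M$. Inside $(\cn_M+\fu_Q)\times\PP^2$, let $Y'$ be the union of $(\cn_M+\fu_Q)\times\{[0:0:1]\}$ and $\{(x,[y:z:w])\mid x\in\fu_Q,\ z^2=\Delta(x)y^2\}$. The group $Q$ acts on $Y'$, scaling $z$ by $\kappa$. The constant sheaf on $Y'$ pushes forward to $\shc\oplus\shc_{\fu_Q}[-2]\oplus\ck_\vc[-2]$ on $\cn_M+\fu_Q$. Hence the reducible variety $G\times^QY'$ yields $(\A_{\vc_0}\oplus\A_\vc)[-\dim\cn]$.
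\end{Rem}

\begin{Rem}
The multiplicities in Theorem~\ref{t.main1} cannot be removed either, even for reducible varieties. Let $G=\Spin(15)$. The orbit $[9\ 5\ 1]$ has the quaternion group of order $8$ as its fundamental group, and the irreducible representation of dimension $2$ gives a cuspidal datum $\vc$ with $L=G$. This representation occurs with even multiplicity in every representation defined over $\QQ$. Since $R^if_*\shc_X$ is defined over $\QQ$, Theorem~\ref{t.Lusztig}(4) shows that every graded piece of $V_\vc$ in \eqref{e.main} has even dimension. In particular, for this group no variety at all yields $\bigoplus_\vc\A_\vc$.
\end{Rem}

\appendix

\section{Proof of Lemma~\ref{l.nearby}}\label{a.nearby}

Blow up the ideal generated by the components of $s$, and resolve singularities over $\{s=0,\ \delta=0\}$. This gives a proper map $\pi:Y'\to Y$, with $Y'$ smooth, which is an isomorphism over $\{s\ne0\}$ and is the blowup of $S$ over $\{\delta\ne0\}$. We may assume that the components of $s$ generate the ideal of a divisor $D_0+\sum_{i\ge1}a_iD_i$ with simple normal crossing support. Here $D_0$ is the closure of $\pi^{-1}(S)$, and $\delta$ vanishes on $D_i$ for $i\ge1$. We prove the lemma for all $m\ge2$ such that $m\ge a_i+2$ for every $i$.

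We also write $\pi$ for the map $Y'\times F^*\to Y\times F^*$, and abbreviate $\Psi_{h,\lambda}$ and $\Psi_{h\circ\pi,\lambda}$ to $\Psi$. Let $j$ be the inclusion of the complement of $D_0\times F^*$ in $Y'\times F^*$.

\medskip
{\em Step 1.} Let $z=(y,\xi)\in Y'\times F^*$ be a point where $h=0$. If $s(y)\ne0$, then $h$ is a submersion at $z$, so $(\Psi\shc)_z=0$. Suppose that $s(y)=0$. Then $\delta(y)=0$ as well. Choose local coordinates at $y$ which include equations $z_i$ for the divisors $D_i$ through $y$. Put $\epsilon=1$ if $y\in D_0$ and $\epsilon=0$ otherwise, and let $\mathbf{z}=\prod_{i\ge1}z_i^{a_i}$. Locally $s=z_0^\epsilon\mathbf{z}s'$ with $s'$ nowhere zero. The function $\eta=\langle\xi,s'\rangle$ has nonzero derivative along $F^*$, and
\[
h=\mathbf{z}\,(\eta z_0^\epsilon+\varrho),\qquad\varrho=\delta^m/\mathbf{z}.
\]
By our choice of $m$, the function $\varrho$ is regular near $y\in Y'$ and vanishes there to order at least two.

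If $\epsilon=0$ and $\eta(z)\ne0$, then $h$ is $\mathbf{z}$ times a unit. If $\epsilon=0$ and $\eta(z)=0$, or if $\epsilon=1$ and $\eta(z)\ne0$, then $\eta z_0^\epsilon+\varrho$ and the $z_i$ for $i\ge1$ are part of a coordinate system centered at $z$. In all three cases $(\Psi\shc)_z=0$ by (N2), since $\lambda$ has order $m$. So on $Y'\times F^*$, the complex $\Psi\shc$ is supported on
\[
D=\{(y,\xi)\mid y\in D_0,\ \eta=0\},
\]
which is a bundle of hyperplanes in $D_0\times F^*$.

\medskip
{\em Step 2.} We show that $(\Psi j_*\shc)_z=0$ for $z\in D$. Write $\varrho=\varrho_0+z_0\varrho_1$ with $\varrho_0$ independent of $z_0$, and use $\eta'=\eta+\varrho_1$ as a coordinate in place of $\eta$. Then
\[
h=\mathbf{z}\,(\eta'z_0+\varrho_0).
\]
On the part of a small polydisc where $z_0\ne0$, consider the map which replaces the two coordinates $(\eta',z_0)$ by $w=\eta'z_0$ and keeps the others. It is a topologically trivial bundle of annuli over a small polydisc, and $h$ is the pullback of $h'=\mathbf{z}(w+\varrho_0)$. Since $w+\varrho_0$ is a coordinate occurring in $h'$ with exponent one, the local cohomology of $\{h'\ne0\}$ with coefficients in $(h')^*\ce_\lambda$ vanishes. By the K\"unneth formula, so does that of $\{z_0h\ne0\}$ with coefficients in $h^*\ce_\lambda$. The assertion follows from (N2).

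\medskip
{\em Step 3.} We show that $\Psi\shc$ vanishes at the points of $Y\times F^*$ with $\xi\ne0$. Apply $\Psi$ to the Gysin triangle $\shc_{D_0\times F^*}[-2]\to\shc\to j_*\shc$. By Steps 1 and 2,
\[
\Psi\shc_{Y'\times F^*}\cong(\Psi\shc_{D_0\times F^*})|_D[-2]\cong\Psi\shc_D[-2].
\]
The second isomorphism holds because $D_0\times F^*$ and $D$ are both smooth over $D_0$, and on both $h=\delta^m$ is pulled back from $D_0$.

Over $\{h\ne0,\ \xi\ne0\}$, the map $\pi$ is the blowup of $S\times(F^*\setminus\{0\})$, and $D$ is a $\PP^{r-2}$-bundle over the center. On this open set we therefore have
\[
\pi_*\shc\cong\shc\oplus\mathcal{G},\qquad\pi_*\shc_D[-2]\cong\mathcal{G},\qquad\text{where }\mathcal{G}=\bigoplus_{i=1}^{r-1}\shc_{S\times F^*}[-2i].
\]
By (N1), $\Psi\shc\oplus\Psi\mathcal{G}\cong\Psi\mathcal{G}$ where $\xi\ne0$. The stalks are finite-dimensional, so $\Psi\shc=0$ there.

\medskip
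{\em Step 4.} In the open set $\{h\ne0\}\subset Y\times F^*$, the zero set of $s$ is the smooth subvariety $S\times F^*$ of codimension $r$. Its Gysin triangle is
\[
\shc_{S\times F^*}[-2r]\to\shc\to\pi_*j_*\shc .
\]
A point of $Y'\times\{0\}$ either lies in $D$ or lies outside $D_0\times F^*$. So $\Psi j_*\shc$ vanishes on $Y'\times\{0\}$ by Steps 1 and 2. By (N1), the Gysin map induces an isomorphism
\[
\Psi_{\delta^m,\lambda}\shc_S[-2r]\xrightarrow{\ \sim\ }(\Psi\shc)|_{Y\times\{0\}}.
\]
Finally, $\Psi_{\delta^m}$ is a direct sum of $m$ copies of $\Psi_\delta$. The monodromy permutes them cyclically, and its $m$-th power is the monodromy of $\delta$. Since $\lambda^m=1$, projection to one copy gives $\Psi_{\delta^m,\lambda}\cong\Psi_{\delta,1}$. Neither this projection nor the Gysin map depends on $\pi$, so the resulting isomorphism has the stated equivariance.\qed

\end{document}
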